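\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\Bits}{\mathrm{B}}
\newcommand{\ring}[1]{\langle #1\rangle}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
\title{Electing a Leader in Rings of Known Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the number of bits needed to elect a
leader deterministically in an asynchronous ring whose size $n$ is known to the
processors, when identifiers are taken from a set of $M\geq n^{1+\varepsilon}$
elements. It is
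\[
\Theta\big(n\log^2 n/\log\log n+\delta\, n\log M\big),
\]
where $\delta$ counts the intervals between consecutive powers of
$\lceil\log M\rceil$ which contain a divisor of $n$. The formula is valid for
unidirectional, oriented and unoriented rings, and it extends to the case in
which the size is only known to belong to a given finite set.

For identifiers of $O(\log n)$ bits this gives $\Theta(n\log^2n/\log\log n)$ for
every size; such a bound was recently obtained for algorithms which have to work
on oriented rings of all sizes. For longer identifiers the arithmetic of $n$
matters: rings of prime size can be cheaper than rings whose size is a power of
two by a factor of $\Theta(\log n/\log\log n)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The election of a leader in a ring of processors is one of the oldest problems
of distributed computing \cite{lelann}, and it has long served as a benchmark
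for the cost of breaking symmetry. In terms of \emph{messages} this cost is well
understood. In an asynchronous ring of $n$ processors $O(n\log n)$ messages are
sufficient \cite{dkr,peterson} and $\Omega(n\log n)$ are necessary \cite{burns},
even if the processors know $n$ in advance \cite{durisgalil,bodlaender}.

The cost in terms of \emph{bits} has been harder to establish. The messages of
the classical algorithms carry identifiers; if these are taken from a set of $M$
elements, then $O(n\log n\log M)$ bits are sent, against a lower bound of
$\Omega(n\log M)$ \cite{dmr}. For $M$ polynomial in $n$ this leaves a gap between
$n\log n$ and $n\log^2 n$. The gap was recently closed in \cite{oriented} for
\emph{uniform} algorithms on oriented rings, that is for algorithms which must be
correct whatever the size of the ring; the answer is
$\Theta(n\log^2n/\log\log n)$.

A lower bound for uniform algorithms does not apply to an algorithm designed for
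one size, which may behave arbitrarily on smaller rings. Such an algorithm also
has a second means of breaking symmetry: if $n$ is prime, for example, then $k$
competing processors, with $1<k<n$, cannot be evenly spaced. To our knowledge,
for rings of known size and polynomial $M$ no lower bound above $\Omega(n\log n)$
has been proved.

In this paper we settle the problem for rings of known size. Our setting has the
following features:
\begin{enumerate}
\item Processors are deterministic and differ only in their identifiers. Links
are reliable and asynchronous, and the cost of an algorithm is the total number
of bits sent in the worst case.
\item What is known about the size is described by a finite set $\calS$ of
\emph{admissible} sizes, whose largest element is called $n$. Exact knowledge
corresponds to $\calS=\{n\}$.
\item There are $M\geq n^{1+\varepsilon}$ possible identifiers, for some fixed
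$\varepsilon>0$. Some hypothesis of this kind is needed: when $\calS=\{n\}$ and
$M=n$, the owner of the smallest identifier can elect itself without
communicating.
\end{enumerate}

\noindent Let $b=\lceil\log M\rceil$, and let $\delta$ be the number of intervals
$[b^e,b^{e+1})$ which contain a divisor of an admissible size. Our main result is
that the bit complexity of election is
\[
\Theta\left(\frac{n\log^2n}{\log\log n}+\delta\, n\log M\right).
\]
For polynomial $M$ the first term dominates, so that no knowledge of the size
saves more than a constant factor. For larger $M$ the second term says that an
identifier's worth of bits has to cross the average link once for each order of
magnitude at which the ring could be periodic, and that this is enough.

The algorithm reduces a set of candidates in phases. In a phase the candidates
compare either their identifiers or the distances between them, one digit at a
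time. Comparing distances is cheaper, and we show that it can only fail to make
progress at an order of magnitude which contains a divisor of the size.

The lower bound is proved compositionally. We take two segments of a ring on
which the algorithm has already spent many bits, join them into a small ring, and
let the algorithm run. If many further bits are spent, then the run can be
reproduced along a longer segment, and the argument is repeated. The difficulty
is that the small ring is not of admissible size, so the algorithm may simply
fall silent. We therefore repeat the experiment with paddings of many lengths,
chosen so that the small rings have distinct prime sizes. Two silent runs must
then look alike on a suitable pair of links, and runs of these two kinds can be
spliced into a ring of size exactly $n$ which never elects a leader.

The material is arranged as follows. In Section~\ref{sec:background} we collect
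the facts on graphs, primes and words that we need. In Section~\ref{sec:model} we
define the model and state the main theorem.

In Section~\ref{sec:algorithm} we present the algorithm. In
Section~\ref{sec:composing} we explain how executions are composed, and in
Section~\ref{sec:lower} we derive the lower bounds from two propositions, which
are proved in Section~\ref{sec:technical}.

In Section~\ref{sec:case} we evaluate the formula for several kinds of knowledge.
Section~\ref{sec:conclusions} records what is left open and reviews related work.

\section{Background}
\label{sec:background}

Logarithms are to base $2$, and $[M]$ denotes $\{0,\ldots,M-1\}$. Our first tool
is the theorem of Bondy and Simonovits on even cycles.

\begin{thm}[\cite{bs}]
\label{thm:bs}
Let $r\geq2$. A graph with $v$ vertices and more than $100\,r\,v^{1+1/r}$ edges
contains a cycle of length $2r$. \qed
\end{thm}

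\begin{cor}
\label{cor:cycles}
Let $N=(400K)^2n$, and colour the edges of the complete bipartite graph with $N$
vertices on each side with at most $K$ colours. Then there is one colour whose
edges contain a cycle of length $2r$ for every $r$ with $2\leq r<n$.
\end{cor}
\begin{proof}
Some colour has at least $N^2/K$ edges. This exceeds $100r(2N)^{1+1/r}$ exactly
when $2N>(400Kr)^{r/(r-1)}$. Since $r^{1/(r-1)}\leq2$, the right hand side is at
most $2r(400K)^2<2N$.
\end{proof}

We also use two facts from number theory. The first is elementary: if $p$ and
$p'$ are coprime, then every integer $n\geq pp'$ has the form $up+u'p'$ with
integers $u,u'\geq0$. The second is a weak form of Ingham's theorem on primes in
short intervals.

\begin{thm}[\cite{ingham}]
\label{thm:primes}
For all sufficiently large $x$, the interval $[x,x+x^{2/3}]$ contains at least
$\sqrt x$ primes. \qed
\end{thm}

Finally we need a local rule which selects a sparse set of positions in a
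sequence, unless the sequence has a short period. It is a variant of Krieger's
marker lemma \cite{krieger} and of the synchronising sets of \cite{kk}. A word,
or a sequence, has \emph{period} $q\geq1$ if any two of its letters at distance
$q$ are equal. Recall that the least period of a periodic sequence indexed by
$\mathbb Z$ divides all of its periods.

\begin{defi}[Markers]
\label{def:markers}
Let $D\geq1$, and let $\mu=(\mu_i)_{i\in\mathbb Z}$ be a sequence of natural
numbers. The \emph{window} $W_i$ is the word $\mu_{i-2D+1}\cdots\mu_i$; it is
\emph{irregular} if it has no period $q\leq D$. Position $i$ is a \emph{marker}
if $W_{i-D}$ is irregular, and no irregular window $W_h$ with $i-2D\leq h\leq i$
is lexicographically greater than it. \qed
\end{defi}

\noindent Whether $i$ is a marker depends only on $\mu_{i-4D+1},\ldots,\mu_i$.

\begin{lem}
\label{lem:markers}
Suppose that $\mu$ has period $k$. Then
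\begin{enumerate}
\item at most $k/D$ of the positions $1,\ldots,k$ are markers,
\item if there are no markers, the least period of $\mu$ is at most $D$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{app:markers}.
\end{proof}

\section{The Model}
\label{sec:model}

We work in the standard model of asynchronous message passing. It is described
in Section~\ref{sec:rings}, in a form which is convenient for cutting and pasting
executions; the measure of cost is defined in Section~\ref{sec:complexity}.

\subsection{Rings and Executions}
\label{sec:rings}

A \emph{message} is a non-empty binary string. A processor has an identifier in
$[M]$, a left port and a right port. Its \emph{configuration} consists of a state
and, for each port, a queue of the messages which have been sent through that
port and not yet delivered.

An \emph{algorithm} assigns an initial configuration to every identifier. For
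every state, port and incoming message it also specifies a new state, and finite
lists of messages to be appended to the two queues. Some states are
\emph{leader} states, and a processor which is in a leader state remains in
leader states. No bound is placed on local memory or computation.

A \emph{line} is a sequence of processors with distinct identifiers, in which a
link joins the right port of each processor to the left port of the next. An
(oriented) \emph{ring} is obtained by also joining the last processor to the
first. The \emph{length} of a line and the \emph{size} of a ring are their
numbers of processors.

\begin{defi}[Executions]
An \emph{event} consists of a link, a direction and a message $z$. It is enabled
if $z$ is at the head of the sender's queue for that link; its effect is to
remove $z$ from the queue and to deliver it to the receiver. Its \emph{cost} is
the length of $z$.

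An \emph{execution} of a line or ring is a sequence of events, starting from the
initial configurations, each of which is enabled when it occurs. Its cost is the
sum of the costs of its events. A finite execution of a ring is \emph{complete}
if it leaves all queues empty. \qed
\end{defi}

\noindent The configuration of a processor is determined by its identifier and by
the sequence of events on its own links. In a line, messages sent through the two
free ports just stay in their queues.

There are two common variants of this model. An algorithm is
\emph{unidirectional} if it only sends through right ports. In an
\emph{unoriented} ring the names of the two ports may be exchanged at any of the
processors. Both variants make election harder, so lower bounds for oriented
rings apply to them as well.

\subsection{Bit Complexity}
\label{sec:complexity}

Throughout the paper $\calS$ is a finite non-empty set of integers greater than
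$2$, and we write
\[
n=\max\calS,\qquad b=\lceil\log M\rceil .
\]
We always assume that $M>n\geq4$.

\begin{defi}[Bit complexity]
An algorithm is \emph{correct} for $(\calS,M)$ if, on every ring with size in
$\calS$ and identifiers in $[M]$, it has no infinite execution and every complete
execution ends with exactly one leader. Its cost is the largest cost of an
execution on such a ring. We denote by $\Bits(\calS,M)$ the least cost of a
correct algorithm. \qed
\end{defi}

\noindent The algorithm may depend on $\calS$ and $M$. It can be run on rings of
any size, but nothing is required of it when the size is not in $\calS$.

\begin{defi}[Occupied scales]
A \emph{scale} is an interval $[b^e,b^{e+1})$, where $e\geq0$ is an integer. It
is \emph{occupied} if it contains a divisor of some member of $\calS$. The number
of occupied scales is denoted by $\delta(\calS,M)$, or simply $\delta$. \qed
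\end{defi}

\noindent The divisors of $m$ include $1$ and $m$, so that
$1\leq\delta\leq1+\log n/\log b$.

\begin{thm}[Main Theorem]
\label{thm:main}
Fix $\varepsilon>0$. If $n$ is sufficiently large and $M\geq n^{1+\varepsilon}$,
then
\[
\Bits(\calS,M)=\Theta\left(\frac{n\log^2n}{\log\log n}
+\delta(\calS,M)\,n\log M\right),
\]
where the constants depend only on $\varepsilon$. The same is true for
unidirectional algorithms, and for unoriented rings.
\end{thm}
\begin{proof}
The upper bounds are Theorem~\ref{thm:upper} and
Corollary~\ref{cor:unoriented}. The first term is a lower bound by
Theorem~\ref{thm:size}. If $M\geq n^{20}$ then so is the second, by
Theorem~\ref{thm:divisors}. If $M<n^{20}$ then
$\delta\log M\leq20(1+\log n/\log\log n)\log n$, and the second term is within a
constant factor of the first or smaller.
\end{proof}

\section{An Optimal Algorithm}
\label{sec:algorithm}

The purpose of this section is to prove the following result.

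\begin{thm}[Upper bound]
\label{thm:upper}
There is a unidirectional algorithm, correct for $(\calS,M)$, in which all
processors halt and every link carries
$O(\log^2n/\log\log n+\delta\log M)$ bits.
\end{thm}

We write $m\in\calS$ for the actual size of the ring. The algorithm is organised
in \emph{rounds}, in each of which every processor sends exactly one message and
receives exactly one. Some processors are \emph{sources} of the round; they first
send and then receive. The others first receive and then send, and unless we say
otherwise they forward the message unchanged. A round with at least one source is
completed by all processors, and since links preserve order its outcome does not
depend on the delays.

At any time there is a non-empty set of \emph{candidates}. We denote their number
by $k$ and index them from left to right by the integers, $i$ and $i+k$ being the
same candidate; these indices are only used in the analysis. The \emph{gap} of
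candidate $i$ is the number of links from candidate $i-1$ to candidate $i$. The
$k$ gaps add up to $m$.

\begin{exa}
\label{ex:prime}
Suppose that $m$ is prime and $1<k<m$. Then the gaps are not all equal, so the
candidates can break symmetry by comparing gaps, which have $O(\log n)$ bits
however long the identifiers are. Done naively, one such comparison reduces $k$
only by a constant factor, after which the gaps have changed and must be compared
again. We need a reduction by a factor of about $\sqrt{\log n}$ for the price of
a single comparison.
\end{exa}

\subsection{The Sieve}
\label{sec:sieve}

The \emph{sieve} has two parameters $D\geq2$ and $\lambda\geq1$, and two modes,
\emph{plain} and \emph{additive}. Each candidate $i$ holds an integer
$0\leq v_i<2^\lambda$, which it writes with $D$ digits:
\[
v_i=\sum_{c=0}^{D-1}v_{i,c}\,2^{\sigma c},\qquad
\sigma=\lceil\lambda/D\rceil,\qquad 0\leq v_{i,c}<2^\sigma .
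\]
It also has a pointer $c_i$, initially $0$; its \emph{current digit} is
$v_{i,c_i}$. All candidates are initially \emph{active}. The following three
steps are iterated $2D$ times.

\begin{enumerate}[label=(\arabic*)]
\item Every active candidate computes a \emph{key}. In plain mode this is its
current digit. In additive mode it is the sum, modulo $D2^\sigma$, of its current
digit and of those of the inactive candidates between it and the preceding active
one. This takes one round, in which the active candidates are the sources and
send $0$, and each inactive candidate adds its current digit to the message.
\item In one round every active candidate sends its key to the next active
candidate. An active candidate which receives a key greater than its own becomes
inactive.
\item Every candidate $i$ learns whether any of the candidates
$i-D+1,\ldots,i$ became inactive in this iteration. If none did, it increments
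$c_i$ modulo $D$. This takes $D-1$ rounds of one-bit messages in which all
candidates are sources; each first sends its own bit, and then the bit that it
received last.
\end{enumerate}

\noindent An active candidate with the greatest key stays active, so every round
has a source. The \emph{survivors} are the candidates which are active at the
end.

The \emph{label} $\mu_i$ of candidate $i$ is $0$ if it is a survivor, and
otherwise the number, between $1$ and $2D$, of the iteration in which it became
inactive. The sieve ends with $4D-1$ rounds in which labels are passed on as in
step~(3). After these, each candidate knows whether it is a marker of the
sequence $\mu$.

An iteration uses $O(\sigma+D)$ bits per link, and the last rounds use
$O(D\log D)$. The whole sieve therefore uses $O(\lambda+D^2)$ bits per link.

In general the pointers of different candidates drift apart, and the keys being
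compared have no particular meaning. The next result shows that this can only
happen when markers are produced.

\begin{prop}[Outcome of the sieve]
\label{prop:sieve}
The sieve produces at most $k/D$ markers. If it produces none, then
\begin{enumerate}
\item in plain mode, all survivors hold the same value $v_i$,
\item in additive mode, there is a divisor $q\leq D$ of $k$ such that $k/q$
divides $v_1+\cdots+v_k$.
\end{enumerate}
\end{prop}
\begin{proof}
The first claim is Lemma~\ref{lem:markers}(i). Suppose that there are no markers.
By Lemma~\ref{lem:markers}(ii) the least period $q$ of $\mu$ is at most $D$, and
it divides $k$. Hence the candidates which become inactive in a given iteration
form a union of residue classes modulo $q$, and so do those which are active at a
given time.

Call an iteration \emph{quiet} if no candidate becomes inactive in it. In a quiet
iteration all pointers are incremented. In any other iteration none is, because
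every $D$ consecutive indices meet every residue class. Thus all the pointers are
always equal. Fewer than $q$ iterations are not quiet, so at least $D$ are quiet.
It follows that for each $c\in\{0,\ldots,D-1\}$ there is a quiet iteration in
which all pointers are $c$. In it, the key of each active candidate is at least
that of the preceding one; as they are arranged in a cycle, all keys are equal.

In plain mode this shows that the survivors, which were active in that iteration,
have the same $c$-th digit. Since $c$ is arbitrary we obtain (i).

In additive mode the indices of consecutive active candidates differ by at most
$q$. A key is then a sum of at most $D$ digits, and the reduction modulo
$D2^\sigma$ has no effect. Therefore $v_{1,c}+\cdots+v_{k,c}$ is the common key
multiplied by the number of active candidates, and this number is a multiple of
$k/q$. Multiplying by $2^{\sigma c}$ and summing over $c$ gives (ii).
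\end{proof}

\subsection{The Phases}
\label{sec:phases}

Let
\[
a=\lceil\log(n+1)\rceil,\qquad G=2\lceil\sqrt a\,\rceil,\qquad
E=2\lceil\sqrt b\,\rceil,
\]
and note that $4\leq G\leq E$. The algorithm proceeds in phases. All processors
hold the same integer $s$, and at the start of every phase we will have
\begin{equation}
\label{eq:invariant}
1\leq k\leq m/s .
\end{equation}
Initially $s=1$ and every processor is a candidate. If the interval $[s,sG^2)$
contains no divisor of a member of $\calS$, then the next phase is a gap phase;
otherwise it is an identifier phase.

\begin{description}
\item[Gap phase] The candidates measure their gaps in one round: they send $1$,
and every other processor increments the message. They then run the additive
sieve on the gaps, with $D=G$ and $\lambda=a$. The new candidates are the
markers, together with the candidates whose gap is at least $sG$. Finally $s$ is
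replaced by $sG/2$.

\item[Identifier phase] The candidates run the plain sieve on their identifiers,
with $D=E$ and $\lambda=b$. In one round each survivor sends its identifier to
the next survivor, and becomes the leader if it receives its own. In one more
round each survivor sends a bit saying whether it is the leader; a processor
which receives a positive answer halts at the end of the round. If there is no
leader, the new candidates are the markers and $s$ is replaced by $sE$.
\end{description}

\begin{lem}
\label{lem:invariant}
Suppose that \eqref{eq:invariant} holds at the start of a phase. Then either the
phase elects exactly one leader and all processors halt, or it elects none and
\eqref{eq:invariant} holds at its end.
\end{lem}
\begin{proof}
Consider a gap phase. There are at most $k/G\leq m/(sG)$ markers, and at most
$m/(sG)$ gaps of length at least $sG$. This gives the upper bound in
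\eqref{eq:invariant} for the new value of $s$.

Suppose that there are no new candidates. By Proposition~\ref{prop:sieve}(ii)
there is a divisor $q\leq G$ of $k$ such that $k/q$ divides $m$. Then $d=qm/k$ is
a divisor of $m$, and $d\geq m/k\geq s$. All gaps are shorter than $sG$, so
$m/k<sG$ and $d<sG^2$. This contradicts the condition under which a gap phase is
run.

Now consider an identifier phase. If there is a single survivor, it becomes the
leader and its bit reaches every processor. If there are several, none becomes
the leader. Their identifiers are distinct, so by
Proposition~\ref{prop:sieve}(i) there is at least one marker; and there are at
most $k/E\leq m/(sE)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each phase which elects no leader at least doubles $s$, while
\eqref{eq:invariant} implies $s\leq n$. So by Lemma~\ref{lem:invariant} the
algorithm halts with exactly one leader.

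A gap phase uses $O(a+G^2)=O(\log n)$ bits per link and multiplies $s$ by at
least $\sqrt{\log n}$. Altogether these phases use $O(\log^2n/\log\log n)$ bits
per link.

An identifier phase uses $O(b+E^2)=O(\log M)$ bits per link. Choose for it a
divisor $d\in[s,sG^2)$ of a member of $\calS$, and charge the phase to the
occupied scale $[b^e,b^{e+1})$ which contains $d$. Then $b^e/E^2<s<b^{e+1}$. The
ratio between these two bounds is $bE^2\leq E^4$, and $s$ grows by a factor of at
least $E$ from one identifier phase to the next. Hence a scale is charged at most
four times, and there are at most $4\delta$ identifier phases.
\end{proof}

\begin{cor}
\label{cor:unoriented}
The bound of Theorem~\ref{thm:upper} can also be attained on unoriented rings.
\end{cor}
\begin{proof}
Every processor runs two copies of the algorithm. Each copy receives on one of
the two ports and sends through the other. Whatever the names of the ports, the
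copies form two unidirectional rings, one in each direction, and each of these
produces a winner. Each winner then sends its identifier once around its ring,
and the greater of the two identifiers (which may coincide) names the leader.
\end{proof}

\section{Composing Executions}
\label{sec:composing}

For the lower bounds we fix an algorithm which is correct for $(\calS,M)$ on
oriented rings and has cost $\Bits(\calS,M)$. In Section~\ref{sec:segments} we
introduce the pieces from which an expensive execution will be assembled. In
Section~\ref{sec:experiments} we show how behaviour observed on small rings can be
transferred to larger networks.

\subsection{Segments}
\label{sec:segments}

\begin{defi}[Segments]
A \emph{segment} is a line together with one of its finite executions. Its length
is that of the line, and its cost is that of the execution. We write
\[
U\vdash(\ell,c)
\]
if every set of at least $U$ identifiers contains all the identifiers of some
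segment of length $\ell$ and cost at least $c$. \qed
\end{defi}

Segments with disjoint sets of identifiers can be concatenated; their executions
are performed one after the other, and no event occurs on the new links. In the
same way a segment can be extended with processors in their initial
configurations, or closed into a ring.

\begin{lem}
\label{lem:segments}
\leavevmode
\begin{enumerate}
\item $\ell\vdash(\ell,0)$.
\item If $U\vdash(\ell,c)$ then
$U+\ell'\vdash(\ell',\lfloor\ell'/\ell\rfloor\,c)$ for every $\ell'\geq1$.
\item If $U\leq M$ and $U\vdash(n,c)$ then $\Bits(\calS,M)\geq c$.
\item No segment of length at most $n$ ends with two leaders.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) take the empty execution. For (ii), remove $\lfloor\ell'/\ell\rfloor$
segments one at a time from the given set, which always retains at least $U$
identifiers; then concatenate them, and add unused identifiers until the length
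is $\ell'$. For (iii), close the segment into a ring. For (iv), extend the
segment to a ring of size $n$. Its execution can be prolonged to a complete one,
in which there would still be two leaders.
\end{proof}

\subsection{Experiments}
\label{sec:experiments}

\begin{defi}[Experiments]
A \emph{padding} is a possibly empty line whose processors are in their initial
configurations. Let $X$ and $Y$ be segments of length $\ell$ and let $P$ be a
padding, the three having disjoint sets of identifiers. The \emph{experiment}
$\ring{P,X,Y}$ is the ring obtained by closing the concatenation $PXY$. A
\emph{run} of the experiment is a finite sequence of events which can be performed
after the executions of $X$ and $Y$. \qed
\end{defi}

\noindent The cost of a run does not include the costs of $X$ and $Y$. A run is
complete if it leaves all queues empty.

Fix a \emph{position} $x\in\{1,\ldots,\ell-1\}$. The \emph{cut} of a segment of
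length $\ell$ is its $x$-th link. The cuts of $X$ and $Y$ divide the experiment
into two \emph{arcs}. The \emph{plain} arc consists of the right part of $X$
followed by the left part of $Y$. The \emph{padded} arc consists of the right
part of $Y$, the padding, and the left part of $X$.

\begin{defi}[Shares and traces]
The \emph{share} of an arc in a run is the subsequence of the events which occur
inside the arc or on one of the two cuts. The \emph{trace} of the run is the
subsequence of the events which occur on the cuts, where for each of them we
record only its direction, its message, and whether it occurs on the cut of $X$
or on that of $Y$. The cost of a trace is the total length of its messages. \qed
\end{defi}

\begin{lem}
\label{lem:traces}
For every integer $\beta\geq1$ there are fewer than $2^{14\beta}$ traces of cost
at most $4\beta$.
\end{lem}
\begin{proof}
Write down the bits of the trace in order. Annotate the first bit of each message
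with its cut and its direction, and fill up with blanks to length $4\beta$. This
is an injective encoding over $8+2+1$ symbols, and $11^4<2^{14}$.
\end{proof}

Runs with the same trace can be spliced together. Let $r\geq2$, and let
$X_i,Y_i$ be segments of length $\ell$ and $P_i$ paddings, for $1\leq i\leq r$,
all with disjoint sets of identifiers. Reading indices modulo $r$, suppose that
for each $i$ we are given
\begin{itemize}
\item a run $\varphi_i$ of $\ring{Q_i,X_i,Y_i}$, for some padding $Q_i$, and
\item a run $\psi_i$ of $\ring{P_{i+1},X_{i+1},Y_i}$.
\end{itemize}
Consider the line
\[
L=P_1X_1Y_1\,P_2X_2Y_2\cdots P_rX_rY_r
\]
and the ring $R$ obtained by closing it. The cuts of the $2r$ segments divide $R$
into $2r$ arcs. These are, alternately, the plain arc of the experiment of
$\varphi_i$ and the padded arc of the experiment of $\psi_i$. By the share of
such an arc we mean its share in that run.

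\begin{prop}[Composition]
\label{prop:composition}
Suppose that all the runs $\varphi_i$ and $\psi_i$ have the same trace, and that
this trace has $g$ events. Then, after the executions of the $2r$ segments,
\begin{enumerate}
\item $R$ can perform a sequence of events in which every arc performs exactly
its share,
\item $L$ can perform a sequence of events in which at least $r-g-1$ plain arcs,
and at least $r-g-1$ padded arcs, perform exactly their shares.
\end{enumerate}
The processors of an arc which performs its share end in the same configurations
as in the corresponding run.
\end{prop}
\begin{proof}
See Appendix~\ref{app:composition}.
\end{proof}

\begin{exa}[Why paddings are needed]
Suppose that many experiments with empty padding have cheap complete runs with no
leader. Proposition~\ref{prop:composition}(i) turns them into complete executions
with no leader on rings of size $2\ell r$. This is a contradiction if $2\ell$
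divides an admissible size. If $\calS=\{n\}$ with $n$ prime there is no
contradiction, and Example~\ref{ex:prime} shows that an algorithm can indeed
exploit the absence of divisors. The purpose of paddings is to make two coprime
sizes available at once, with the same trace.
\end{exa}

\section{The Lower Bounds}
\label{sec:lower}

The next definition describes the two situations in which we can force the
algorithm to spend about $\beta$ more bits per link.

\begin{defi}[Suitable pairs]
\label{def:suitable}
Let $\beta\geq1$, $\ell\geq4$ and $0\leq w<\ell$ be integers. The pair $(\ell,w)$
is \emph{$\beta$-suitable} if either
\begin{enumerate}[label=(\alph*)]
\item $2\ell+w$ divides a member of $\calS$, or
\item $9\ell^2\leq n$, and the interval $[2\ell,2\ell+w]$ contains more than
$2^{14\beta+1}$ primes. \qed
\end{enumerate}
\end{defi}

Our lower bounds rest on the two propositions below, whose proofs are postponed.

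\begin{prop}[Amplification]
\label{prop:amplification}
Let $(\ell,w)$ be $\beta$-suitable, with $32\beta(\ell+w)\leq n$. If
$U\vdash(\ell,c)$, then
\[
U+2^{21+28\beta}\ell^7n\;\vdash\;
\big(32\beta(\ell+w),\ 32\beta(c+\beta\ell/8)\big).
\]
\end{prop}
\begin{proof}
See Section~\ref{sec:amplification}.
\end{proof}

\begin{prop}[Initial symmetry]
\label{prop:initial}
Let $\beta\geq1$ be an integer. If $M\geq3\cdot7^\beta n$ then
$\Bits(\calS,M)\geq\beta n$.
\end{prop}
\begin{proof}
See Section~\ref{sec:initial}.
\end{proof}

The gains obtained from Proposition~\ref{prop:amplification} at well separated
lengths add up.

\begin{cor}
\label{cor:chain}
Let $(\ell_1,w_1),\ldots,(\ell_t,w_t)$ be $\beta$-suitable pairs such that
\begin{enumerate}
\item $w_i\leq\ell_i/(4t)$ for all $i$,
\item $\ell_{i+1}\geq256\,t\beta\,\ell_i$ for $i<t$, and $64\beta\ell_t\leq n$,
\item $M\geq2^{23+28\beta}\ell_t^7\,n$.
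\end{enumerate}
Then $\Bits(\calS,M)\geq t\beta n/32$.
\end{cor}
\begin{proof}
Call $c/\ell$ the \emph{density} of a judgement $U\vdash(\ell,c)$. Let
$\kappa=1-1/(4t)$ and $L_i=32\beta(\ell_i+w_i)$, so that
$L_i\leq64\beta\ell_i\leq n$. We start from $\ell_1\vdash(\ell_1,0)$ and derive
judgements for the lengths $L_1,\ell_2,L_2,\ldots,\ell_t,L_t,n$ in turn.

Proposition~\ref{prop:amplification} takes density $\rho$ at length $\ell_i$ to
density
\[
(\rho+\beta/8)\,\frac{\ell_i}{\ell_i+w_i}\;\geq\;\kappa\,(\rho+\beta/8)
\]
at length $L_i$. Lemma~\ref{lem:segments}(ii) takes length $L_i$ to length
$\ell_{i+1}$, and multiplies the density by at least
$1-L_i/\ell_{i+1}\geq\kappa$. At length $L_t$ the density is therefore at least
$\kappa^{2t}t\beta/8\geq t\beta/16$. Since $\lfloor n/L_t\rfloor L_t\geq n/2$, a
last application of Lemma~\ref{lem:segments}(ii) gives
$U\vdash(n,t\beta n/32)$, where
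\[
U=n+\sum_{i=1}^t\big(\ell_i+2^{21+28\beta}\ell_i^7n\big)
\leq n+2\ell_t+2^{22+28\beta}\ell_t^7n\leq M .
\]
The result follows from Lemma~\ref{lem:segments}(iii).
\end{proof}

\subsection{A Bound for Every Size}

We first use pairs of kind (b), which exist whatever the divisors of $n$ are.

\begin{thm}
\label{thm:size}
Fix $\varepsilon>0$. If $n$ is sufficiently large and $M\geq n^{1+\varepsilon}$,
then $\Bits(\calS,M)=\Omega(n\log^2n/\log\log n)$.
\end{thm}
\begin{proof}
Let $\eta=\min(\varepsilon,1)/10$ and $h=\lceil\log n\rceil$, and define
\[
\beta=\left\lfloor\frac{\eta\log n}{100}\right\rfloor,\qquad
\ell_i=\lceil n^{\eta/2}\rceil\,h^{3(i-1)},\qquad
w_i=\lfloor(2\ell_i)^{2/3}\rfloor .
\]
Let $t$ be the largest index with $\ell_t\leq n^\eta$. Then
$t=\Theta(\log n/\log\log n)$ and $t\leq h$. All the inequalities below hold for
$n$ large in terms of $\varepsilon$.

By Theorem~\ref{thm:primes} the interval $[2\ell_i,2\ell_i+w_i]$ contains at
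least $n^{\eta/4}$ primes, while $2^{14\beta+1}\leq2n^{0.14\eta}<n^{\eta/4}$.
Also $9\ell_i^2\leq9n^{1/5}\leq n$ for $i\leq t$. Hence the pairs are
$\beta$-suitable.

Condition (i) of Corollary~\ref{cor:chain} holds because
$w_i/\ell_i=O(n^{-\eta/6})$. Condition (ii) holds because $256t\beta\leq h^3$ and
$64\beta n^\eta\leq n$. Finally
\[
2^{23+28\beta}\ell_t^7n\leq2^{23}n^{1+7.28\eta}\leq n^{1+\varepsilon}\leq M,
\]
which is condition (iii). We obtain $\Bits(\calS,M)\geq t\beta n/32$, as
required.
\end{proof}

\subsection{The Contribution of the Divisors}

Pairs of kind (b) require $\beta=O(\log\ell)$. Pairs of kind (a) have no such
limitation, and with them $\beta$ can be proportional to $\log M$.

\begin{thm}
\label{thm:divisors}
If $n$ is sufficiently large and $M\geq n^{20}$, then
$\Bits(\calS,M)=\Omega(\delta\,n\log M)$.
\end{thm}
\begin{proof}
Let $\beta=\lfloor b/100\rfloor$. We have
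$3\cdot7^\beta n\leq3(2M)^{0.03}M^{0.05}\leq M$, so
Proposition~\ref{prop:initial} gives $\Bits(\calS,M)\geq\beta n$. This is enough
when $\delta<12$.

Suppose that $\delta\geq12$, and let $t=\lfloor(\delta-3)/4\rfloor$; then
$\delta/8\leq t\leq\delta\leq b$. Number the occupied scales from $1$ to $\delta$
in increasing order. For $1\leq i\leq t$ choose a divisor $d_i$ of a member of
$\calS$ in the occupied scale number $4i+1$. Since $5\leq4i+1\leq\delta-2$, and
the last occupied scale contains $n$, we have
\[
d_1\geq b^4,\qquad d_{i+1}>b^3d_i,\qquad d_t<n/b .
\]
Put $\ell_i=\lfloor d_i/2\rfloor$ and $w_i=d_i-2\ell_i\leq1$. These pairs are
$\beta$-suitable.

Condition (i) of Corollary~\ref{cor:chain} holds because $\ell_i\geq4b\geq4t$.
For (ii), note that $\ell_{i+1}\geq b^3\ell_i\geq256t\beta\ell_i$ and
$64\beta\ell_t\leq b\,d_t\leq n$. For (iii),
\[
2^{23+28\beta}\ell_t^7n\leq2^{23}(2M)^{0.28}n^8
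\leq2^{24}M^{0.68}\leq M .
\]
Therefore $\Bits(\calS,M)\geq t\beta n/32\geq\delta\beta n/256$.
\end{proof}

\section{Technical Development}
\label{sec:technical}

Here we supply the two proofs which were omitted from Section~\ref{sec:lower}.

\subsection{Amplification}
\label{sec:amplification}

We prove Proposition~\ref{prop:amplification}. The plan is to perform experiments
on all pairs from two large families of segments, to colour each pair by the
outcome, and to splice the runs along a cycle of one colour.

If $(\ell,w)$ satisfies (a) of Definition~\ref{def:suitable}, let $J=\{w\}$.
Otherwise we are in case (b), and we let $J$ be the set of those
$j\in\{0,\ldots,w\}$ for which $2\ell+j$ is prime. In both cases $|J|\leq\ell$.
Put
\[
K=2\ell^3\,2^{14\beta},\qquad N=(400K)^2n,
\]
and observe that $3N\ell\leq2^{21+28\beta}\ell^7n$.

Let $I$ be a set of at least $U+2^{21+28\beta}\ell^7n$ identifiers. Using
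$U\vdash(\ell,c)$ repeatedly, extract from $I$ two families $\mathcal X$ and
$\mathcal Y$, each of $N$ segments of length $\ell$ and cost at least $c$. For
each $X\in\mathcal X$ extract also a padding $P_X$ of length $w$. This takes at
most $3N\ell$ identifiers, so all these segments and paddings can be chosen
disjoint. Let $P_X^j$ consist of the first $j$ processors of $P_X$.

For $X\in\mathcal X$, $Y\in\mathcal Y$ and $j\in J$, fix a run $\pi(X,Y,j)$ of the
experiment $\ring{P_X^j,X,Y}$ as follows: perform enabled events, in any order,
until either the cost of the run reaches at least $\beta\ell$ or no event is
enabled. The pair $(X,Y)$ is called
\begin{itemize}
\item \emph{costly}, if $\pi(X,Y,j)$ has cost at least $\beta\ell$ for some
$j\in J$,
\item \emph{decisive}, if it is not costly and $\pi(X,Y,j)$ ends with a leader
for some $j\in J$,
\item \emph{silent}, otherwise.
\end{itemize}
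Thus all the runs of a silent pair are complete, cost less than $\beta\ell$, and
end with no leader.

\medskip\noindent\textbf{Colouring costly and decisive pairs.}
Choose $j$ as in the definition of the type. The events of $\pi(X,Y,j)$ other
than the last one cost less than $\beta\ell$ in total. There are at least
$\ell-2$ positions for which the last event, if there is one, is not on a cut,
and different positions have disjoint pairs of cuts. So for one of these
positions $x$ the trace $\gamma$ has cost at most
$\beta\ell/(\ell-2)\leq2\beta$.

Next we select one of the two arcs. Every event belongs to the share of at least
one arc, so for a costly pair we can select an arc whose share has cost at least
$\beta\ell/2$. For a decisive pair we select an arc which contains a leader at the
end of the run. The colour of the pair consists of its type, of $j$, $x$ and
$\gamma$, and of the kind (plain or padded) of the selected arc.

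\medskip\noindent\textbf{Colouring silent pairs.}
The $|J|$ runs of a silent pair cost less than $|J|\beta\ell$ in total. Hence
there is a single position $x$ for which their traces have total cost at most
$|J|\beta\ell/(\ell-1)\leq2\beta|J|$. For this position, at least $|J|/2$ of the
traces have cost at most $4\beta$.

In case (b) we have $|J|/2>2^{14\beta}$, so by Lemma~\ref{lem:traces} there are
distinct $j,j'\in J$ whose runs have the same trace $\gamma$, of cost at most
$4\beta$. In case (a) we let $j=j'=w$, and let $\gamma$ be the trace of the only
run. The colour of the pair consists of its type and of $j$, $j'$, $x$ and
$\gamma$.

\medskip
By Lemma~\ref{lem:traces} the number of colours is at most
$(4\ell^2+\ell^3)2^{14\beta}\leq K$. Corollary~\ref{cor:cycles} therefore
provides a colour $\chi$ with the following property. For every $r$ with
$2\leq r<n$ there are distinct $X_1,\ldots,X_r\in\mathcal X$ and distinct
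$Y_1,\ldots,Y_r\in\mathcal Y$ such that all the pairs
\begin{equation}
\label{eq:cycle}
(X_i,Y_i)\quad\text{and}\quad(X_{i+1},Y_i),\qquad i\text{ modulo }r,
\end{equation}
have colour $\chi$.

\begin{lem}
\label{lem:notsilent}
The type of $\chi$ is not silent.
\end{lem}
\begin{proof}
Suppose that it is, and let $j,j',x,\gamma$ be the other components of $\chi$. We
claim that there are $j_1,\ldots,j_r\in\{j,j'\}$ such that
\[
\sum_{i=1}^r(2\ell+j_i)\in\calS .
\]
In case (a) this is because $2\ell+w$ divides a member of $\calS$. In case (b)
the numbers $2\ell+j$ and $2\ell+j'$ are distinct primes whose product is at most
$9\ell^2\leq n$, so $n$ itself is such a sum. Clearly $r<n$.

If $r=1$, take any pair $(X,Y)$ of colour $\chi$. The run $\pi(X,Y,j_1)$ gives a
complete execution with no leader on a ring of admissible size, which is
impossible.

If $r\geq2$, take segments as in \eqref{eq:cycle} and apply
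Proposition~\ref{prop:composition}(i) with
\[
P_i=P_{X_i}^{j_i},\qquad \varphi_i=\pi(X_i,Y_i,j),\qquad
\psi_i=\pi(X_{i+1},Y_i,j_{i+1}).
\]
All these runs have trace $\gamma$ at position $x$. The ring $R$ has admissible
size, and each of its processors reaches the configuration that it has at the end
of a complete run with no leader. So all the queues of $R$ are empty and there is
no leader, which again contradicts the correctness of the algorithm.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amplification}]
By Lemma~\ref{lem:notsilent} the type of $\chi$ is costly or decisive; let
$j,x,\gamma$ be the corresponding components of $\chi$. Take segments as in
\eqref{eq:cycle} for $r=16\beta<n$, and apply
Proposition~\ref{prop:composition}(ii) with
\[
P_i=P_{X_i}^{j},\qquad \varphi_i=\pi(X_i,Y_i,j),\qquad
\psi_i=\pi(X_{i+1},Y_i,j).
\]
Messages are non-empty, so $\gamma$ has at most $4\beta$ events. We obtain a
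segment of length
\[
16\beta(2\ell+j)\leq32\beta(\ell+w)\leq n,
\]
in which at least $12\beta-1\geq8\beta$ arcs of the selected kind perform their
shares.

If $\chi$ were decisive, each of these arcs would contain a leader, contrary to
Lemma~\ref{lem:segments}(iv). Hence $\chi$ is costly. Two arcs of the same kind
have no cut in common, so their shares consist of different events. The cost of
the segment is therefore at least
\[
32\beta c+8\beta\cdot\beta\ell/2=32\beta(c+\beta\ell/8).
\]
All its identifiers are in $I$. Since $|I|\geq n$, it can be extended with unused
identifiers from $I$ to length exactly $32\beta(\ell+w)$.
\end{proof}

\subsection{Initial Symmetry}
\label{sec:initial}

Proposition~\ref{prop:initial} is a version of the $\Omega(n\log M)$ bound of
\cite{dmr}. We include a proof which uses correctness only for the size $n$.

\begin{proof}[Proof of Proposition~\ref{prop:initial}]
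For each identifier, take a single processor and join its right port to its own
left port. An event now removes the head of one queue and delivers it to the
opposite port. Perform events one at a time, and stop when either both queues are
empty, or some enabled event would bring the total cost to at least $\beta$; in
the latter case that event is not performed.

Classify the identifier by the sequence of directions and messages of the events
performed, and by which of three outcomes occurred: empty queues and a leader
state, empty queues and no leader state, or a pending event as above. The sequence
has cost less than $\beta$, so an encoding like that of Lemma~\ref{lem:traces},
with $4+2+1$ symbols, shows that there are at most $3\cdot7^\beta$ classes. Choose
$n$ identifiers in the same class and arrange them in a ring.

For each event of the common sequence in turn, perform an event with the same
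direction and message on all $n$ links. These events are all enabled, and remain
so until they are performed, because deliveries only append to queues. Each
processor has the message removed from one queue and receives it on the opposite
port; the order of these two operations is immaterial. Its configuration is thus
the same as when it was joined to itself.

In the first two outcomes we have obtained a complete execution with $n$ leaders
or with none, which is impossible. In the third, deliver the pending message of
every processor. The resulting execution has cost at least $\beta n$.
\end{proof}

\section{Case Study: The Value of Knowing the Size}
\label{sec:case}

Theorem~\ref{thm:main} reduces questions about the usefulness of information on
the size to questions about divisors. We begin with the usual assumption that
identifiers have $O(\log n)$ bits. In that case
$\delta\log M=O(\log^2n/\log\log n)$ for every $\calS$.

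\begin{cor}
Fix $\varepsilon>0$ and $C$, and let $n^{1+\varepsilon}\leq M\leq n^C$. Then
$\Bits(\calS,M)=\Theta(n\log^2n/\log\log n)$ for every $\calS$, and in particular
for $\calS=\{n\}$. \qed
\end{cor}

For longer identifiers different sizes behave differently. In the examples below
$M\geq n^{1+\varepsilon}$.

\begin{exa}[Powers of two]
\label{ex:powers}
Let $\calS=\{n\}$, where $n$ is a power of two. Every scale up to the one which
contains $n$ is occupied, and the complexity is
\[
\Theta\left(n\log M\left(1+\frac{\log n}{\log\log M}\right)\right).
\]
The same scales are occupied for $\calS=\{3,\ldots,n\}$. Here knowing the size
exactly is worth no more than knowing an upper bound on it.
\end{exa}

\begin{exa}[Primes]
Let $\calS=\{n\}$, where $n$ is prime. Then $\delta\leq2$, and the complexity is
\[
\Theta\big(n\log M+n\log^2n/\log\log n\big).
\]
With identifiers of $\lceil\log n\rceil^2$ bits this is $\Theta(n\log^2n)$,
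whereas the nearest power of two requires $\Theta(n\log^3n/\log\log n)$ bits. It
is enough to know that the size is a prime between $n/2$ and $n$, since then
$\delta\leq3$.
\end{exa}

\begin{exa}[Approximate knowledge]
Let $\calS=\{n-y+1,\ldots,n\}$. Every integer from $1$ to $y$ divides a member of
$\calS$, so $\delta\geq\log y/\log b$. An uncertainty of $y=\lceil n^\theta\rceil$
in the size, for any fixed $0<\theta<1$, thus brings back the complexity of
Example~\ref{ex:powers}, even when $n$ is prime.
\end{exa}

All these bounds also hold for the problem of finding the greatest identifier.
A solution to it elects a leader; conversely, a leader can collect and announce
the maximum with $O(n\log M)$ further bits.

\section{Conclusions}
\label{sec:conclusions}

We have determined the deterministic bit complexity of election in asynchronous
rings for every finite set of admissible sizes, provided that there are at least
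$n^{1+\varepsilon}$ identifiers. The upper bound holds for all $M>n$. Our lower
bound needs enough identifiers to build a whole ring from segments of a single
colour, and we leave open the range $n<M\leq n^{1+o(1)}$. We end by describing
the work which is closest to ours, and the ideas that we have taken from it.

In \cite{oriented} matching upper and lower bounds are proved for deterministic
election on oriented rings, giving $\Theta(n\log^2n/\log\log n)$ for polynomial
$M$. The lower bound is stated there for algorithms which are correct on all
oriented rings, and the algorithm is uniform; it even works in the
content-oblivious model, which ours does not. We claim no novelty for that case.
Our contribution is the lower bound under exact knowledge of an arbitrary size,
together with the dependence on divisors, and an algorithm which attains the
bound on unidirectional and unoriented rings.

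In \cite{dmr} the authors study the bit complexity of consensus, election and
maximum finding in chains and rings. For rings they prove the lower bound
$\Omega(n\log M)$ for the last two problems. Theorem~\ref{thm:main} shows that
this is tight for rings of known prime size once
$\log M=\Omega(\log^2n/\log\log n)$.

In \cite{burns} the $\Omega(n\log n)$ bound on messages is proved by gluing
executions of open lines into executions of longer ones; our segments follow this
pattern. In \cite{durisgalil} a bound of the same order is obtained, on average,
for rings whose size is a known power of two.

In \cite{bodlaender} the bound on messages is extended to arbitrary known sizes,
with as few as $cn$ identifiers for any $c>1$. The use of extremal graph theory to
assemble a ring of a prescribed size comes from that paper. The observation that a
run on a small ring can be repeated around a larger one goes back to the covering
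arguments of \cite{angluin}.

In \cite{dkr,peterson} election on unidirectional rings is organised in phases,
with eliminated processors acting as relays, as it is here. In \cite{cmrz} the
comparison of identifiers is pipelined, so that in a synchronous network a leader
is elected with constant-size messages in a number of rounds proportional to the
diameter plus the length of an identifier. The sieve has a similar aim, but it
also applies to gaps, which change as candidates are eliminated.

The arithmetic of the size has been exploited before in rings without
identifiers. In \cite{burnspachl} the lengths of the pieces of a ring of prime
size are compared in order to break symmetry in a self-stabilising protocol, and
in \cite{moranwarmuth} a non-divisor of the size is used to compute a non-constant
function with few bits.

Finally, in \cite{aaghk} it is shown that a randomised algorithm elects a leader
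with $O(n\log n)$ expected bits when the size is known. By
Theorem~\ref{thm:size}, randomisation therefore saves a factor of
$\Omega(\log n/\log\log n)$ for every known size.

\appendix

\section{Properties of Markers}
\label{app:markers}

\begin{proof}[Proof of Lemma~\ref{lem:markers}]
(i) Suppose that $i<i'\leq i+D$ are both markers. By
Definition~\ref{def:markers} neither of the irregular windows $W_{i-D}$ and
$W_{i'-D}$ is greater than the other, so they are equal. But then $W_{i'-D}$ has
period $i'-i\leq D$, a contradiction. Hence consecutive markers are more than $D$
apart. As the set of markers is invariant under translation by $k$, the bound
follows.

(ii) There are finitely many different windows. If some are irregular, let $W_h$
be the greatest of them; then $h+D$ is a marker. So we may assume that every
window has a period which is at most $D$.

Suppose that $W_i$ has period $q\leq D$; we show that $W_{i+1}$ has period $q$
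too. It suffices to check that $\mu_{i+1}=\mu_{i+1-q}$. Let $q'\leq D$ be a
period of $W_{i+1}$. If $q'=q$ we are done. Otherwise $q+q'\leq2D-1$, and
\[
\mu_{i+1}=\mu_{i+1-q'}=\mu_{i+1-q'-q}=\mu_{i+1-q},
\]
where the first and last equalities take place within $W_{i+1}$ and the middle one
within $W_i$. By induction all the windows from $W_i$ onwards have period $q$.
Since $\mu$ is periodic, $q$ is a period of the whole sequence.
\end{proof}

\section{The Composition Result}
\label{app:composition}

\begin{proof}[Proof of Proposition~\ref{prop:composition}]
After the executions of the segments, every processor is in the configuration in
which it starts the run associated with its arc. All the events on its two links
belong to the share of that arc. Hence, as long as an arc has performed a prefix
of its share, its processors are configured as at the corresponding point of the
run. This proves the last statement of the proposition.

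It also has two consequences. If the next event in the share of an arc is
internal to the arc, then it is enabled. And if the next events in the shares of
two adjacent arcs are the same event on their common cut, then this event is
enabled, since its sender belongs to one of the two arcs.

Number the cuts $1,\ldots,2r$ from left to right, so that the odd ones lie in the
segments $X_i$ and the even ones in the segments $Y_i$. Let $A_h$ be the arc
between cuts $h$ and $h+1$, modulo $2r$. For $1\leq\tau\leq g$, call a cut
\emph{$\tau$-relevant} if it is odd and the $\tau$-th event of the common trace
occurs on the cut of $X$, or if it is even and that event occurs on the cut of
$Y$. Every arc is bounded by exactly one $\tau$-relevant cut, and the $\tau$-th
cut event of its share occurs there, with the direction and message prescribed by
the trace.

(i) We proceed in stages $\tau=1,\ldots,g$. In stage $\tau$, for each
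$\tau$-relevant cut $h$, the arcs $A_{h-1}$ and $A_h$ perform the internal events
which precede the $\tau$-th cut event of their shares; then that event is
performed on cut $h$. By induction all these events are enabled. After stage $g$
every arc performs its remaining internal events.

(ii) The line $L$ contains the arcs $A_1,\ldots,A_{2r-1}$. We proceed as before,
except that in stage $\tau$ we only treat the $\tau$-relevant cuts $h$ with
\[
\tau<h\leq2r-\tau .
\]
For such a cut the arcs $A_{h-1}$ and $A_h$ are both in $L$. Moreover the cuts
$h-1$, $h$ and $h+1$ were all within the range of every earlier stage, so both arcs
have performed their first $\tau-1$ cut events. The stage can therefore be carried
out.

If $g<h<2r-g$, then both cuts of $A_h$ are within the range of every stage. Such
an arc performs all of its cut events, and it can then finish its share. There
are $2r-2g-1$ of these arcs when this number is positive, and they are
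consecutive; so at least $r-g-1$ of them are plain and at least $r-g-1$ are
padded.
\end{proof}

\end{document}
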